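\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\title{Simpler Parallel Algorithms for Spanners and Hopsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the two main theorems of Miller, Peng, Vladu and Xu
on parallel algorithms for distances in undirected graphs.
\begin{itemize}
\item Their recursive hopset can be replaced by a single step, repeated
independently: sample some centers, and join vertices to their nearest center.
The analysis is one ball growing argument and one walk along a shortest path.
The resulting bounds on work and depth are better than the original ones.
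\item A weighted spanner can be obtained from one call to the unweighted
algorithm, on a graph with $O(n)$ vertices in expectation. The size of the
unweighted spanner follows from the fact that a race has at most one strict
winner.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many parallel algorithms for distances begin by partitioning the graph into
clusters around random centers. Miller, Peng, Vladu and Xu~\cite{MPVX15} used
the exponential start time clustering of~\cite{MPX13} in this way. They obtained
sparse spanners in linear work, and approximate shortest paths in nearly linear
work and sublinear depth. Both algorithms stack many clusterings, each computed
on the output of the previous one. We show that neither theorem requires this.

A spanner is a sparse subgraph with nearly the same distances as the input.
For weighted graphs, \cite{MPVX15} split the edges into $O(\log k)$ families and
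alternate clustering with contraction in each family. We first contract random
stars, in the spirit of Le and Solomon~\cite{LS22}, and then cluster once.

\begin{theorem}
\label{thm:spanner}
Given a graph $G$ and $k\ge1$, one can compute in $O(m)$ work a subgraph that
is an $O(k)$-spanner with high probability. For unweighted $G$, the expected
size is $O(n^{1+1/k})$ and the depth is $O(\log n\log^*n)$. If the edge weights
are within a factor $U\ge2$ of each other, the expected size is
$O(n^{1+1/k}+n\log k)$ and the depth is $O(\log U\log n\log^*n)$.
\end{theorem}

This contains Theorem~1.1 of~\cite{MPVX15}, where the weighted size is
$O(n^{1+1/k}\log k)$.

Our main simplification concerns hopsets. These are extra edges that let every
distance be approximated by a path with few edges. We take
$O(\eps^{-2}\log^2n)$ independent random sets of centers and put a star on each
of their Voronoi cells. Every vertex $x$ has a radius $r$ at which its balls grow
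slowly. For this radius, one of the cells has its center within $r$ of $x$ and
contains everything within $r/\eps$ of $x$. A path at $x$ can therefore advance
by $r/\eps$ in two hops, at the price of a detour of $2r$. Repeating this move
and applying standard rounding gives the following.

\begin{theorem}
\label{thm:paths}
Let $G$ be an undirected graph with non-negative weights, and let
$\eps\in(0,1)$. After preprocessing in $O(m\eps^{-2}\log^2n)$ work and
$O(n^{4/5}\eps^{-1})$ depth, a $(1+\eps)$-approximation to the distance between
any given $s$ and $t$ can be found in $O(m\eps^{-1})$ work and
$O(n^{4/5}\eps^{-2})$ depth. With high probability this holds for all pairs
$s,t$ at once.
\end{theorem}

This contains Theorem~1.2 of~\cite{MPVX15} for every value of its parameter
$\alpha\in(0,1)$; see Figure~\ref{fig:paths}. The proof needs no recursion, no
bound on the probability of cutting an edge, no distinction between large and
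small clusters, and no edges between the centers of clusters.

Section~\ref{sec:related} fixes the model and discusses earlier proofs.
Section~\ref{sec:spanner} proves Theorem~\ref{thm:spanner}.
Section~\ref{sec:integer} constructs the hopset, and Section~\ref{sec:weighted}
deduces Theorem~\ref{thm:paths}. The last two sections do not depend on
Section~\ref{sec:spanner}. Two implementation lemmas are proved in
Appendix~\ref{sec:proofs}. Exponents and constants are chosen for convenience
and have not been optimized.

\section{Background and Related Works}
\label{sec:related}

The input $G=(V,E,w)$ is a simple undirected graph with $n$ vertices, $m$ edges
and no isolated vertices. Graphs derived from it may have parallel edges. We write
$B(x,r)=\{y:\dist(x,y)\le r\}$, and $\log$ has base $2$. ``With high
probability'' means with probability $1-n^{-c}$ for any desired constant $c$.
Bounds on work and depth are also meant in this sense.

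As in~\cite{MPVX15}, we measure work and depth on a CRCW PRAM with unit cost
arithmetic on weights. When several processors write to one cell, an arbitrary
one succeeds. We use the following standard routines.
\begin{itemize}
\item Counting sort orders $N$ keys from a range of size $K$ stably, in $O(N+K)$
work and $O(K+\log N)$ depth. Comparison sorting of $O(m)$ items and finding a
minimum spanning forest take $O(m\log^2n)$ work and polylogarithmic
depth~\cite{JaJa92}.
\item Sorting $O(m)$ integers of magnitude $O(m)$ takes $O(m)$ work and
$O(\log n)$ depth~\cite{RR89}. Unweighted breadth first search takes $O(m)$ work
and $O(\log^*n)$ depth per level, the $\log^*n$ being the cost of allocating
processors in each step~\cite{GMV91,KS97}.
\item Dijkstra's algorithm runs in $O(m\log n)$ work and $O(n)$
depth~\cite{BTZ97}.
\end{itemize}

\subsection{Nearest Center Search}

Our hopset is built from one routine, the weighted breadth first search
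of~\cite{Dial69,KS97}. Throughout the paper, let
\[
q=n^{1/80}.
\]
We can afford to lose a few factors of $q$ in depth, and every fixed power of
$\log n$ is $O(q)$. This allows the following crude form of the search, which is
proved in Appendix~\ref{sec:proofs}.

\begin{lemma}
\label{lem:search}
Consider a graph with $m'\le n^{O(1)}$ edges, positive integer weights and no
isolated vertices. Let $A$ be a set of vertices, and let $1\le T\le n^{O(1)}$.
In $O(m'+qT)$ work and $O(qT)$ depth one can find, for every $v$ with
$\dist(v,A)\le T$, this distance and a nearest vertex of $A$.
\end{lemma}

\subsection{Spanners}

A subgraph is a $t$-spanner if it joins the ends of each edge $e$ by a path of
weight at most $t\,w(e)$. It then preserves all distances up to a factor $t$.

Our unweighted algorithm is that of~\cite{MPVX15}, with geometric shifts as in
Forster, Gr\"osbacher and de Vos~\cite{FGV21}. The analyses in~\cite{MPVX15} and
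in Elkin and Neiman~\cite{EN17} condition on an order statistic to get a tail
bound for the number of nearby clusters. Only the expectation is needed. We bound
it by the argument used for ``report noisy max'' in differential
privacy~\cite{DR14}.

For weighted graphs, the closest work is the sequential algorithm of Le and
Solomon~\cite{LS22}. The idea of contracting pieces of constant hop diameter, and
charging each level to the drop in the number of clusters, is theirs. They also
point out that~\cite{MPVX15} leaves out the cost of maintaining the contractions,
and that one may assume $m\ge n\log\log n$ to pay for it. We carry out the
contractions in parallel by random mating~\cite{MR85}, treat all weight classes
in one sequence, and account for this cost.

\subsection{Hopsets}

Hopsets were defined by Cohen~\cite{Coh00}. The hopset of~\cite{MPVX15} is built
by recursing on small clusters and linking the centers of large ones.
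Figure~\ref{fig:paths} compares its guarantees with ours.

\begin{figure}[ht]
\centering\small
\begin{tabular}{lcccc}
& Preprocessing work & Preprocessing depth & Query work & Query depth\\
\hline
\cite{MPVX15} & $m\eps^{-2-\alpha}\log^{3+\alpha}n$
& $n^{\gamma}\eps^{-1-\alpha}\log^2n\log^*n$
& $m\eps^{-1-\alpha}$ & $n^{\gamma}\eps^{-2-\alpha}$\\
Theorem~\ref{thm:paths} & $m\eps^{-2}\log^2n$ & $n^{4/5}\eps^{-1}$
& $m\eps^{-1}$ & $n^{4/5}\eps^{-2}$
\end{tabular}
\caption{Bounds for $(1+\eps)$-approximate distances, up to constant factors.
Here $0<\alpha<1$ and $\gamma=\frac{4+\alpha}{4+2\alpha}>\frac56$.}
\label{fig:paths}
\end{figure}

The simplest other hopsets that we know use the nested samples and bunches of
Thorup and Zwick~\cite{TZ06}. Bernstein~\cite{Ber09} and Henzinger, Krinninger
and Nanongkai~\cite{HKN16} analyze such hopsets by taking successive shortcuts
along a shortest path, and our walk follows this pattern. Huang and
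Pettie~\cite{HP19} and Elkin and Neiman~\cite{EN19} obtain far smaller hop counts
than ours by induction over the hierarchy. The former give no parallel algorithm,
and the latter use $\tilde O(mn^{\rho})$ work for a parameter $\rho>0$.
Polylogarithmic depth with nearly linear work is also
known~\cite{Li20,ASZ20,RGHZL22}. Those proofs go through continuous optimization
and are much longer, and their work bounds carry polylogarithmic factors that the
query bound above does not allow.

The other ingredients of our hopset are classical too. Independent samples at
geometrically decreasing densities come from the embeddings of
Bourgain~\cite{Bou85} and Matou\v{s}ek~\cite{Mat96}. Das Sarma et
al.~\cite{DGNP10} store the nearest center in each such sample as a distance
sketch. Ball growing is due to Awerbuch~\cite{Awe85}, and hitting long paths with
random vertices to Ullman and Yannakakis~\cite{UY91}. Our contribution is the
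observation that these nearest center edges alone form a $(1+\eps)$-hopset,
together with its proof. We have not seen this in earlier work.

\section{Spanners}
\label{sec:spanner}

We may assume $k\le\log n$, since the result for $k=\log n$ implies the result
for larger $k$. We begin with unweighted graphs.

\begin{algorithm}[ht]
\caption{\textsc{UnweightedSpanner}$(\Gamma,k)$}
\begin{algorithmic}[1]
\STATE Let $\theta=n^{1/(3k)}$. Each vertex $u$ independently draws an integer
$\delta_u\ge0$ with $\Pr[\delta_u\ge j]=\theta^{-j}$ for $j\ge 0$. Let
$\Delta=\max_u\delta_u$.
\STATE Grow a breadth first search forest in which $u$ becomes a root at time
$\Delta-\delta_u$ unless it has already been reached. Break ties arbitrarily.
\STATE Return the forest, together with one edge from each vertex $v$ to each
other tree that contains a neighbor of $v$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
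\label{lem:unweighted}
Let $\Gamma$ be an unweighted graph with $N$ vertices, none isolated, and at most
$m$ edges. \textsc{UnweightedSpanner} returns at most $2n^{1/k}N$ edges in
expectation. With high probability they form an $O(k)$-spanner and are found in
$O(m)$ work and $O(\log n\log^*n)$ depth.
\end{lemma}

\begin{proof}
Since $N\le2m\le n^2$, a union bound gives $\Delta=O(k)$ with high probability.
Every vertex is reached by time $\Delta$, so the trees have height at most
$\Delta$, and every edge is replaced by a path of at most $2\Delta+1$ edges. The
search has $O(\log n)$ levels. The last line is one concurrent write by each end
of each edge, to a cell indexed by a vertex and a root. This gives the work and
depth.

For the size, note that the root of any vertex $y$ maximizes
$\delta_u-\dist(u,y)$ over $u$. Fix $v$, and put $f_u=\delta_u-\dist(u,v)$ for
$u$ in the component of $v$. Let $M_u=\max_{z\ne u}f_z$. Moving from $v$ to a
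neighbor changes every distance by at most $1$. So if $u$ is the root of a
neighbor of $v$, then $f_u\ge M_u-2$.

Now $M_u$ is independent of $\delta_u$, and
$\Pr[\delta_u\ge j]\le\theta^3\Pr[\delta_u\ge j+3]$ for every integer $j$. Hence
the expected number of trees containing a neighbor of $v$ is at most
\[
\sum_u\Pr[f_u\ge M_u-2]\ \le\ \theta^3\sum_u\Pr[f_u>M_u]\ \le\ \theta^3=n^{1/k},
\]
because at most one $u$ has $f_u>M_u$. The forest adds fewer than $N$ edges.
\end{proof}

For a weighted graph, scale the smallest weight to $1$, and let $E_i$ be the set
of edges with weight in $[4^i,4^{i+1})$.\footnote{Like~\cite{MPVX15}, we take this
bucketing as given. Whenever $\log U\le n^{O(1)}$, radix sort produces it in
$O(m)$ work and $O(\log U+\log n)$ depth.} The next algorithm turns $G$ into a
single unweighted graph.

\begin{algorithm}[ht]
\caption{\textsc{Flatten}$(G)$}
\begin{algorithmic}[1]
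\STATE Let $F=\emptyset$. Call the components of $(V,F)$ \emph{clusters}.
\FOR{each $i$ with $E_i\ne\emptyset$, in increasing order}
\STATE Form $\Gamma_i$ from $(V,E_i)$ by contracting the current clusters and
discarding weights, loops and isolated vertices.
\STATE Each vertex of $\Gamma_i$ picks an incident edge and then flips a fair
coin. If it has tails and the other end has heads, it adds that edge to $F$.
\ENDFOR
\STATE Return $F$ and the disjoint union $\Gamma$ of the graphs $\Gamma_i$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:flatten}
$F$ is a forest, and $\Gamma$ has at most $4n$ vertices in expectation. If $S$ is
a $t$-spanner of $\Gamma$, then $F\cup S$ is a $(12t+8)$-spanner of $G$.
\end{lemma}

\begin{proof}
The edges added at level $i$ form vertex-disjoint stars in $\Gamma_i$, centered
at heads. So $F$ remains a forest. Each vertex of $\Gamma_i$ adds an edge with
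probability $1/4$, whatever happened earlier. Therefore
$\mathbb E|V(\Gamma)|=4\,\mathbb E|F|\le4n$.

Before level $i$, each cluster has diameter at most $8\cdot4^i$ in $F$. This
follows by induction, since a path through a star crosses at most three clusters
and two new edges, and $3\cdot8\cdot4^i+2\cdot4^{i+1}=8\cdot4^{i+1}$.

Let $e\in E_i$. The clusters of its ends are equal, or are joined in $\Gamma_i$
by at most $t$ edges of $S$. So $F\cup S$ joins the ends of $e$ by a path of
weight at most $t\cdot4^{i+1}+(t+1)\cdot8\cdot4^i\le(12t+8)\,w(e)$.
\end{proof}

Keeping track of the clusters is a union-find problem, which we treat in
Appendix~\ref{sec:proofs}.

\begin{lemma}
\label{lem:find}
\textsc{Flatten} takes $O(m+n\log\log n)$ work and $O(\log U\log n\log^*n)$ depth.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
The unweighted case is Lemma~\ref{lem:unweighted} with $\Gamma=G$. In the weighted
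case, if $m\le n\log\log n$ we return $G$. It is small enough because
$\log\log n=\log k+\log\frac{\log n}{k}\le\log k+n^{1/k}$. Otherwise we run
\textsc{Flatten} and return $F\cup\textsc{UnweightedSpanner}(\Gamma,k)$. By the
three lemmas, this is an $O(k)$-spanner of expected size at most $n+8n^{1+1/k}$,
computed in $O(m)$ work and the stated depth.
\end{proof}

\section{Hopsets in Integer-Weighted Graphs}
\label{sec:integer}

In this section $n^{-1/5}\le\eps<1$, and $H$ is a graph with at most $n$
vertices, none isolated, and $m'\le m$ edges of positive integer weight. Let $C$
be a large constant, and set
\[
p=\eps/\log^2n,\qquad \ell=\lceil Cp^{-1}\ln n\rceil=O(q/\eps).
\]
Algorithm~\ref{alg:hopset} is the whole construction. The marks in its first line
serve only to keep the output small.

\begin{algorithm}[ht]
\caption{\textsc{HopSet}$(H,\eps)$}
\label{alg:hopset}
\begin{algorithmic}[1]
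\STATE Mark each vertex independently with probability $p$.
\FOR{$i=0,\dots,\lceil\log n\rceil$, in $\lceil50C\eps^{-2}\ln n\rceil$
independent trials each, all in parallel}
\STATE Make each vertex a center independently with probability $2^{-i}$.
\STATE Search from the set of centers to distance $2n^{3/4}/\eps$.
\STATE Join each marked non-center that was reached to its nearest center, by an
edge whose weight is their distance.
\ENDFOR
\STATE Return the set $E'$ of all these edges.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:cost}
\textsc{HopSet} takes $O((m'+qn^{3/4}/\eps)\,\eps^{-2}\log^2n)$ work and
$O(qn^{3/4}/\eps)$ depth. Adding $E'$ to $H$ changes no distance, and
$|E'|=O(n/\eps)$ with high probability.
\end{lemma}

\begin{proof}
There are $O(\eps^{-2}\log^2n)$ trials, each of which is one call to
Lemma~\ref{lem:search}. Every new weight is a distance in $H$. By the Chernoff
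bound $O(pn)$ vertices are marked, and each adds at most one edge per trial.
\end{proof}

The next lemma provides a long jump with a short detour from every marked vertex.

\begin{lemma}
\label{lem:jump}
With high probability, each marked vertex $x$ has a radius
$r(x)\in[n^{1/4},n^{3/4}]$ with the following property. Every marked $y$ with
$\dist(x,y)\le r(x)/\eps$ is joined to $x$ by a path of at most two edges of $E'$
and of weight at most $\dist(x,y)+2r(x)$.
\end{lemma}

\begin{proof}
Fix $x$. Let $\lambda=3/\eps$ and $B_j=B(x,n^{1/4}\lambda^j)$. Take the least
$j\ge0$ with $|B_{j+1}|\le\lambda^2|B_j|$. Then $\lambda^{2j}\le|B_j|\le n$, so
$r=r(x):=n^{1/4}\lambda^j$ is at most $n^{3/4}$.

Choose $i$ with $|B_{j+1}|\le2^i<2|B_{j+1}|$. In a trial for this $i$, the
probability that $B_{j+1}$ contains exactly one center, and that this center lies
in $B_j$, is
\[
|B_j|\,2^{-i}\,(1-2^{-i})^{|B_{j+1}|-1}\ \ge\ \frac{|B_j|}{2e\,|B_{j+1}|}
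\ \ge\ \frac{1}{2e\lambda^2}\ \ge\ \frac{\eps^2}{50}.
\]
So with probability at least $1-n^{-C}$ some trial has such a center $c$. By a
union bound this holds for all $x$.

Let $\dist(x,y)\le r/\eps$. Then $\dist(y,c)\le r/\eps+r\le2r/\eps$. Every other
center of the trial is farther than $3r/\eps$ from $x$, and hence farther than
$2r/\eps$ from $y$. So the search reaches $y$ and assigns it to $c$. The same
holds for $x$ itself. If both are marked we obtain the path $x,c,y$, whose weight
is at most $r+(r+\dist(x,y))$.
\end{proof}

\begin{theorem}
\label{thm:hopset}
With high probability, any two vertices $s,t$ at finite distance $D$ in $H$ are
joined in $H\cup E'$ by a path of weight at most $(1+2\eps)D+2n^{3/4}$ with at
most $(\ell+2)(\eps Dn^{-1/4}+2)$ edges.
\end{theorem}

\begin{proof}
Fix a shortest path for each pair of vertices. These paths contain at most $n^3$
runs of $\ell$ consecutive vertices, and each run is entirely unmarked with
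probability $(1-p)^\ell\le n^{-C}$. So we may assume that every run contains a
marked vertex, and that the conclusion of Lemma~\ref{lem:jump} holds.

Let $P$ be the path from $s$ to $t$. Follow $P$ to its first marked vertex, or to
$t$ if there is none. Then repeat the following step until $t$ is reached. From
the current marked vertex $x$, jump by Lemma~\ref{lem:jump} to the last marked
vertex $y$ of $P$ with $\dist(x,y)\le r(x)/\eps$. Then follow $P$ to the next
marked vertex $x'$, or to $t$ if there is none.

A step uses at most $\ell+2$ edges, and is at most $2r(x)$ longer than the part
of $P$ that it replaces. In every step but the last, the choice of $y$ gives
\[
\dist(x,x')>r(x)/\eps\ge n^{1/4}/\eps .
\]
The distances $\dist(x,x')$ sum to at most $D$. So there are at most
$\eps Dn^{-1/4}$ such steps, and their detours sum to at most $2\eps D$. The last
step has a detour of at most $2n^{3/4}$. The initial segment has at most $\ell$
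edges and no detour.
\end{proof}

\section{Hopsets in Weighted Graphs}
\label{sec:weighted}

To handle arbitrary non-negative weights we use the usual method of contracting
light edges, deleting heavy ones and rounding the rest~\cite{KS92,KS97,MPVX15}.
We still assume $\eps\ge n^{-1/5}$.

A \emph{scale} is a number $\sigma=q^i$ with $i\in\mathbb Z$. To form $G_\sigma$
from $G$, contract the edges of weight at most $\sigma$, delete those of weight
more than $\sigma qn/\eps$, and discard loops and isolated vertices. Give each
remaining edge the weight $\lceil w(e)/\sigma\rceil$. For $s,t\in V$, let
$D_\sigma(s,t)$ be the distance between their images. It is $0$ if $s$ and $t$
were contracted together, and otherwise $\infty$ if $G_\sigma$ has no path between
the images.

\begin{lemma}
\label{lem:scales}
The graphs $G_\sigma$ have $O(m)$ edges in total, and the non-empty ones can be
built in $O(m\log^2n)$ work and polylogarithmic depth. For $s,t$ at finite
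distance $d$ in $G$:
\begin{enumerate}
\item[(a)] $d\le\sigma(D_\sigma(s,t)+n)$ for every scale $\sigma$;
\item[(b)] $D_\sigma(s,t)\le d/\sigma+n$ if $d\le\sigma qn/\eps$;
\item[(c)] in $O(\log n)$ time one can find a number $b$ with $b\le d\le nb$, and
the images of $s$ and $t$ in any given $G_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest path in $G_\sigma$ expands to a simple path in $G$ by inserting fewer
than $n$ contracted edges, which gives (a). In (b), no edge of a shortest $s$-$t$
path is deleted, and rounding adds less than $1$ per edge.

An edge $e$ can appear in $G_\sigma$ only if $\sigma<w(e)\le\sigma qn/\eps$. This
holds for $O(1)$ scales, since $n/\eps\le q^{96}$. Root a minimum spanning forest
of $G$. By pointer doubling, store for each vertex and each $j\le\log n$ its
$2^j$-th ancestor and the largest weight on the way there. The edges of weight at
most $\sigma$ have the same components in $G$ as in the forest. So we can name the
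image of $v$ by its highest ancestor reachable over such edges, which takes
$O(\log n)$ time to find. Renaming the ends of all $O(m)$ edge copies and sorting
them produces the graphs $G_\sigma$, and names are looked up in them by binary
search.

The same tables give the largest weight $b$ on the forest path from $s$ to $t$.
That path shows $d\le nb$. Every $s$-$t$ path has an edge of weight at least $b$,
so $d\ge b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
It suffices to obtain a $(1+9\eps)$-approximation. If $\eps<n^{-1/5}$, then the
$O(m\log n)$ work and $O(n)$ depth of Dijkstra's algorithm are within the query
bounds. So assume $\eps\ge n^{-1/5}$, and put
\[
h=(\ell+2)(2qn^{3/4}+2),\qquad\text{so that}\qquad
qn^{3/4}/\eps\le h=O(q^2n^{3/4}/\eps).
\]

\emph{Preprocessing.} Build the graphs $G_\sigma$. To each one with more than $h$
edges, add the edges \textsc{HopSet}$(G_\sigma,\eps)$. By Lemmas~\ref{lem:cost}
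and~\ref{lem:scales}, this takes $O(m\eps^{-2}\log^2n)$ work and
$O(qn^{3/4}/\eps)=O(n^{4/5}/\eps)$ depth. With high probability, at every scale,
\begin{equation}
\label{eq:hop}
\parbox{0.85\linewidth}{any two vertices at distance $D\le2qn/\eps$ are joined by
a path with at most $h$ edges and weight at most $(1+2\eps)D+2n$.}
\end{equation}
For the large graphs this is Theorem~\ref{thm:hopset}, with a union bound over the
$O(m)$ non-empty scales. In the small graphs a shortest path will do.

\emph{Query.} Return $\infty$ if $s$ and $t$ lie in different trees of the forest.
Otherwise find $b$, and return $0$ if $b=0$. There are $O(1)$ scales $\sigma$ with
$\eps b/(qn)<\sigma\le\eps b$. For each of them at which both images are present,
replace every weight $w$ in the augmented $G_\sigma$ by $\lceil wh/n\rceil$, and
search from the image of $s$ to distance $T=9qh/\eps$. If the image of $t$ is
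reached at distance $D'$, record the estimate $\sigma(nD'/h+n)$. Return the
smallest estimate.

By Lemma~\ref{lem:search}, the depth is
$O(qT)=O(q^4n^{3/4}\eps^{-2})=O(n^{4/5}\eps^{-2})$. The work is
$O(m+n/\eps+qT)$, which is $O(m/\eps)$ because $\eps\ge n^{-1/5}$.

\emph{Correctness.} Let $d=\dist(s,t)>0$. Weights are only rounded up, so
$nD'/h\ge D_\sigma(s,t)$, and every estimate is at least $d$ by (a).

Consider the scale with $n/\eps\le d/\sigma<qn/\eps$. It lies in the range that we
try, because $b\le d\le nb$. By (a) and (b),
$0<D_\sigma(s,t)\le d/\sigma+n\le2qn/\eps$, and in particular both images are
present. The path given by~\eqref{eq:hop} has at most $h$ edges, and each gains
less than $1$ in the rounding. Hence the rounded distance $D'$ between the images
satisfies
\[
\frac nh\,D'\ \le\ (1+2\eps)\Bigl(\frac d\sigma+n\Bigr)+2n+n
\ \le\ (1+8\eps)\,\frac d\sigma ,
\]
where we used $n\le\eps d/\sigma$. The right side is less than $9qn/\eps$, so
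$D'<T$ and the search finds $D'$. The estimate is at most
$(1+8\eps)d+\sigma n\le(1+9\eps)d$.
\end{proof}

\begin{thebibliography}{RGHZL22}
\small

\bibitem[ASZ20]{ASZ20} A.~Andoni, C.~Stein and P.~Zhong. Parallel approximate
undirected shortest paths via low hop emulators. STOC 2020.

\bibitem[Awe85]{Awe85} B.~Awerbuch. Complexity of network synchronization.
\emph{J. ACM} 32, 1985.

\bibitem[Ber09]{Ber09} A.~Bernstein. Fully dynamic $(2+\eps)$ approximate
all-pairs shortest paths with fast query and close to linear update time.
FOCS 2009.

\bibitem[Bou85]{Bou85} J.~Bourgain. On Lipschitz embedding of finite metric spaces
in Hilbert space. \emph{Israel J. Math.} 52, 1985.

\bibitem[BTZ97]{BTZ97} G.~S.~Brodal, J.~L.~Tr\"aff and C.~D.~Zaroliagis. A parallel
priority data structure with applications. IPPS 1997.

\bibitem[Coh00]{Coh00} E.~Cohen. Polylog-time and near-linear work approximation
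scheme for undirected shortest paths. \emph{J. ACM} 47, 2000.

\bibitem[DGNP10]{DGNP10} A.~Das Sarma, S.~Gollapudi, M.~Najork and R.~Panigrahy.
A sketch-based distance oracle for web-scale graphs. WSDM 2010.

\bibitem[Dia69]{Dial69} R.~B.~Dial. Algorithm 360: Shortest-path forest with
topological ordering. \emph{Comm. ACM} 12, 1969.

\bibitem[DR14]{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of
differential privacy. \emph{Found. Trends Theor. Comput. Sci.} 9, 2014.

\bibitem[EN17]{EN17} M.~Elkin and O.~Neiman. Efficient algorithms for constructing
very sparse spanners and emulators. SODA 2017. arXiv:1607.08337.

\bibitem[EN19]{EN19} M.~Elkin and O.~Neiman. Linear-size hopsets with small
hopbound, and constant-hopbound hopsets in RNC. SPAA 2019.

\bibitem[FGV21]{FGV21} S.~Forster, M.~Gr\"osbacher and T.~de Vos. An improved random
shift algorithm for spanners and low diameter decompositions. OPODIS 2021.
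arXiv:2111.08975.

\bibitem[GMV91]{GMV91} J.~Gil, Y.~Matias and U.~Vishkin. Towards a theory of nearly
constant time parallel algorithms. FOCS 1991.

\bibitem[HKN16]{HKN16} M.~Henzinger, S.~Krinninger and D.~Nanongkai. A deterministic
almost-tight distributed algorithm for approximating single-source shortest paths.
STOC 2016.

\bibitem[HP19]{HP19} S.-E.~Huang and S.~Pettie. Thorup--Zwick emulators are
universally optimal hopsets. \emph{Inform. Process. Lett.} 142, 2019.
arXiv:1705.00327.

\bibitem[J\'aJ92]{JaJa92} J.~J\'aJ\'a. \emph{An Introduction to Parallel
Algorithms}. Addison-Wesley, 1992.

\bibitem[KS92]{KS92} P.~N.~Klein and S.~Sairam. A parallel randomized approximation
scheme for shortest paths. STOC 1992.

\bibitem[KS97]{KS97} P.~N.~Klein and S.~Subramanian. A randomized parallel algorithm
for single-source shortest paths. \emph{J. Algorithms} 25, 1997.

\bibitem[Li20]{Li20} J.~Li. Faster parallel algorithm for approximate shortest path.
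STOC 2020.

\bibitem[LS22]{LS22} H.~Le and S.~Solomon. Near-optimal spanners for general graphs
in (nearly) linear time. SODA 2022. arXiv:2108.00102.

\bibitem[Mat96]{Mat96} J.~Matou\v{s}ek. On the distortion required for embedding
finite metric spaces into normed spaces. \emph{Israel J. Math.} 93, 1996.

\bibitem[MPVX15]{MPVX15} G.~L.~Miller, R.~Peng, A.~Vladu and S.~C.~Xu. Improved
parallel algorithms for spanners and hopsets. SPAA 2015. arXiv:1309.3545.

\bibitem[MPX13]{MPX13} G.~L.~Miller, R.~Peng and S.~C.~Xu. Parallel graph
decompositions using random shifts. SPAA 2013.

\bibitem[MR85]{MR85} G.~L.~Miller and J.~H.~Reif. Parallel tree contraction and its
application. FOCS 1985.

\bibitem[RGHZL22]{RGHZL22} V.~Rozho\v{n}, C.~Grunau, B.~Haeupler, G.~Zuzic and J.~Li.
Undirected $(1+\eps)$-shortest paths via minor-aggregates: near-optimal
deterministic parallel and distributed algorithms. STOC 2022.

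\bibitem[RR89]{RR89} S.~Rajasekaran and J.~H.~Reif. Optimal and sublogarithmic time
randomized parallel sorting algorithms. \emph{SIAM J. Comput.} 18, 1989.

\bibitem[TZ06]{TZ06} M.~Thorup and U.~Zwick. Spanners and emulators with sublinear
distance errors. SODA 2006.

\bibitem[UY91]{UY91} J.~D.~Ullman and M.~Yannakakis. High-probability parallel
transitive-closure algorithms. \emph{SIAM J. Comput.} 20, 1991.

\end{thebibliography}

\appendix

\section{Deferred Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Radix sort in base $\lceil q\rceil$ orders $N\le n^{O(1)}$ integers of magnitude
$n^{O(1)}$ with $O(1)$ counting sorts, and hence in $O(N+q)$ work and $O(q)$ depth.
We first use it to form adjacency lists.

Keep buckets $0,\dots,\lfloor T\rfloor$, and put the pair $(a,a)$ in bucket $0$ for
each $a\in A$. In round $\tau=0,\dots,\lfloor T\rfloor$, every unreached vertex $v$
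that occurs in a pair $(v,a)$ of bucket $\tau$ accepts one such pair, by a
concurrent write. It is now reached, at distance $\tau$ from $a$. For each edge
$vy$ it sends $(y,a)$ to bucket $\tau+w(vy)$, if that bucket exists. This is
Dijkstra's algorithm with all vertices at equal distance handled together, and it
creates $O(m')$ pairs in all.

To deliver the pairs of one round, radix sort them by bucket and append each group
to the array of its bucket, doubling arrays when they fill up. Thus a round has
depth $O(q)$, and the work is $O(q)$ per round plus $O(1)$ per pair.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
Store the clusters as rooted trees, using union by rank with all ranks initially
$0$. To merge the clusters of a star, make a root of largest rank the parent of the
other roots, and raise its rank by one if there was a tie. As usual, ranks increase
strictly towards the root, and at most $n/2^j$ vertices ever reach rank $j$. In
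particular ranks are at most $\log n$. So binary search with concurrent writes finds
the largest rank in each star in $O(\log\log n)$ steps. The stars have at most $2n$
members over all levels, so merging takes $O(n\log\log n)$ work.

Call a vertex \emph{high} if its rank is at least $L=\lceil\log\log n\rceil$, and
\emph{low} otherwise. Each vertex keeps a pointer to an ancestor, initially itself.
To \emph{advance} the pointer of a high vertex, move it up until it reaches a root.
For a low vertex, move it up until it reaches a root or a high vertex. To find the
root of $v$, advance its pointer, and then advance the pointer of the vertex it
points to. At level $i$ we do this for all ends of edges in $E_i$ at once, electing
one processor per pointer by a concurrent write.

The pointer of a low vertex moves at most $L$ times over the whole run. Each of the
at most $n/\log n$ high vertices moves its pointer at most $\log n$ times. So all
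roots are found in $O(m+nL)$ work. Given the roots, the rest of level $i$ takes
$O(|E_i|)$ work and $O(1)$ steps. Hence each of the $O(\log U)$ levels takes
$O(\log n)$ steps, or $O(\log n\log^*n)$ depth with processor allocation.

Finally, each vertex of $\Gamma_i$ elects one of its incident edge ends as its name
in $\{1,\dots,2m\}$. One integer sort by these names gives the adjacency lists of
$\Gamma$.
\end{proof}

\end{document}
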